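\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\chicf}{\chi_{\mathrm{cf}}}
\newcommand{\chium}{\chi_{\mathrm{um}}}
\newcommand{\chipar}{\chi_{\mathrm{par}}}

\begin{document}

\title{The complexity of conflict-free coloring\\ and unique-maximum colorings of grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex coloring is conflict-free if every path has a color that it uses exactly once. It is unique-maximum if the largest color of every path has this property. We prove that deciding whether a graph has a conflict-free coloring with $k$ colors is $\Sigma_2^p$-complete, which settles a problem of Cheilaris and T\'oth. The same reduction applies to parity colorings. We then give an isoperimetric method for bounding the unique-maximum chromatic number, also called treedepth. For the $m\times m$ grid it raises the lower bound from about $5m/3$ to more than $2.04m$. For the $m\times m$ torus it determines the leading coefficient to within three percent.
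\end{abstract}

\section{Introduction}

We consider vertex colorings that impose a condition on every path of a graph. Paths are simple, and need not be induced.

\begin{definition}
A coloring $c\colon V(G)\to\{1,\dots,k\}$ is \emph{unique-maximum} if the largest color on each path of $G$ appears just once on that path. The least such $k$ is denoted by $\chium(G)$.
\end{definition}

This parameter is also known as treedepth, or vertex ranking number. It is the minimum height of an elimination tree, and so it measures the parallel time of sparse Cholesky factorization \cite{Liu}. There are two natural ways to weaken the condition.

\begin{definition}
A coloring is \emph{conflict-free} if each path has some color that appears on it exactly once. It is a \emph{parity coloring} if each path has some color that appears on it an odd number of times. The least numbers of colors in such colorings of $G$ are denoted by $\chicf(G)$ and $\chipar(G)$.
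\end{definition}

Thus $\chipar(G)\le\chicf(G)\le\chium(G)$. Conflict-free colorings originate in frequency assignment \cite{ELRS}. The version for paths was studied by Cheilaris and T\'oth \cite{CT}, and later, under the name \emph{linear coloring}, by Kun, O'Brien, Pilipczuk, and Sullivan \cite{KOPS}. For parity colorings see \cite{BBJK,CKP}.

Cheilaris and T\'oth left three problems about graphs. The one that has received most attention asks how large $\chium$ can be in terms of $\chicf$. It is polynomially bounded \cite{KOPS,CNP,BDHJM}, but not linearly bounded \cite{HM}. We address the other two.

The first concerns complexity. Deciding whether $\chium(G)\le k$ is NP-complete \cite{Pothen}. For conflict-free colorings, even checking a given coloring is coNP-complete \cite{CT}, and Cheilaris and T\'oth asked whether the optimization problem is complete for the second level of the polynomial hierarchy. Hardness of checking does not imply this, since every graph might have some optimal coloring that is easy to check. The strongest earlier result that we know is NP-hardness, due to Hilaire, Krnc, Milani\v c, and Raymond \cite{HKMR}. We answer the question affirmatively. The problem ``$\chicf(G)\le k$'' is $\Sigma_2^p$-complete, so it is its complement that is complete for the class $\Pi_2^p$ named in \cite{CT}.

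The second concerns the \emph{grid} $G_m$, the cartesian product of two paths on $m$ vertices. Up to lower order terms, the known bounds are
\[
\tfrac53 m\le\chium(G_m)\le 2.519m ;
\]
see \cite{CT,BCLMZ}, and also \cite{Chen}. The lower bound of \cite{CT} passes recursively to smaller square grids, and its authors note that removing the worst case of the recursion would give the coefficient $2$. We use a different argument and obtain the coefficient $(27+4\sqrt2)/16>2.04$. We do not determine the exact coefficient. The method is nearly sharp when there is no boundary: for the \emph{torus} $T_m$, the cartesian product of two cycles of length $m$, it gives the coefficient $2+\sqrt2>3.41$, against the upper bound $3.5$.

\paragraph{Paper organization.}
After fixing notation, we prove the completeness theorem in section~\ref{sec:complexity}. In section~\ref{sec:boundaries} we show how an isoperimetric inequality yields a lower bound on $\chium$. In section~\ref{sec:grid} we apply this to the grid and the torus. Section~\ref{sec:open} lists what remains open.

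\subsection{Preliminaries}

A set of vertices is \emph{connected} if it induces a connected subgraph. We write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$, and $c(A)$ for the set of colors that $c$ uses on $A$.

All three kinds of coloring give different colors to adjacent vertices. In a unique-maximum coloring, the largest color of a connected set occurs only once in that set, since two occurrences could be joined by a path within it. We also use two results from \cite{CT}: the parameter $\chium$ does not increase under taking minors (a known fact recalled there), and
\begin{equation}\label{eq:half}
\chicf(G_m)\ge\chium(G_{\lfloor m/2\rfloor})\qquad\text{for } m\ge 2 .
\end{equation}

\section{Deciding whether a conflict-free coloring exists}\label{sec:complexity}

\begin{theorem}\label{thm:sigma}
Given a graph $G$ and an integer $k$, it is $\Sigma_2^p$-complete to decide whether $\chicf(G)\le k$. The same holds for $\chipar$. Moreover, it is $\Sigma_2^p$-hard to distinguish $\chicf(G)\le k$ from $\chipar(G)>k$.
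\end{theorem}

Both problems are in $\Sigma_2^p$: they ask whether there is a coloring such that every path passes a polynomial time test. For hardness, we reduce from the problem of deciding a sentence
\[
\Phi=\exists p\,\forall q\ \neg\varphi(p,q),
\]
where $p,q$ are tuples of Boolean variables and $\varphi$ is a 3-CNF formula. This problem is $\Sigma_2^p$-complete \cite{Stockmeyer,Wrathall}.

We first express $\Phi$ as a question about paths. If $X$ is a set of \emph{marked} vertices, the \emph{trace} of a path is the set of marked vertices on it. The next lemma is in the spirit of the quantified Hamiltonicity problems of Ko and Lin \cite{KL}.

\begin{lemma}\label{lem:trace}
From $\Phi$ one can construct in polynomial time a graph $J$, a set $X=\{x_1,\dots,x_n\}$ of marked vertices, and distinct unmarked vertices $s,t$, such that:
\begin{enumerate}
\item[(a)] $x_n$ is adjacent to all other vertices of $J$;
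\item[(b)] $J-X$ is connected, and each marked vertex has an unmarked neighbor;
\item[(c)] $\Phi$ is true if and only if some $Y\subseteq X$ is not the trace of any $s$--$t$ path.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply to $\varphi$ the textbook reduction to the directed Hamiltonian path problem \cite[proof of Theorem 7.46]{Sipser}. It gives a digraph with a start vertex $a$, an end vertex $b$, and a distinguished arc for each variable (the arc from the top of the variable's diamond to the left end of its row). An assignment satisfies $\varphi$ if and only if some Hamiltonian path from $a$ to $b$ uses exactly the distinguished arcs of the true variables. The digraph stays weakly connected when the distinguished arcs are deleted.

Replace each vertex $v$ by a triangle $v^-v^*v^+$, and mark $v^*$. Replace each arc $vw$ by the edge $v^+w^-$. For each variable in $p$, subdivide the edge of its distinguished arc by a marked vertex. Finally add a marked vertex $x_n$ adjacent to everything, and put $s=a^-$ and $t=b^+$. Properties (a) and (b) are clear.

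Suppose that $\Phi$ is true, with witness $p$. Let $Y$ consist of all vertices $v^*$ and the subdivision vertices of the true variables in $p$. An $s$--$t$ path with trace $Y$ avoids $x_n$, so it uses both edges $v^-v^*$ and $v^*v^+$ for every $v$. Since it starts at $a^-$, it traverses each triangle from $v^-$ to $v^+$ and follows arcs in their forward direction. It therefore gives a Hamiltonian path, and so a satisfying assignment that extends $p$. This is impossible, and $Y$ is not a trace.

Suppose that $\Phi$ is false, and let $Y\subseteq X$. The subdivision vertices in $Y$ define an assignment to $p$. Extend it to a satisfying assignment, and take the corresponding $s$--$t$ path through all the triangles. For each $v^*\notin Y$, use the edge $v^-v^+$ to bypass $v^*$. If $x_n\in Y$, insert $x_n$ between any two consecutive vertices. The resulting path has trace $Y$.
\end{proof}

We now construct $G$. Attach to $J$ a path $t\,r_1r_2\dots r_n$, where $r_1,\dots,r_n$ are new vertices that form the \emph{tail}. Call the resulting graph the \emph{core}. Let $h>n$ be its number of vertices, and set
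\[
k=n+6h .
\]
Next add the disjoint cliques in the following table. Each has an \emph{anchor} in the core and a specified number of \emph{entries}. The entries are joined to the anchor, and no other edges leave the clique.
\[
\begin{array}{l|c|c|c}
\text{clique} & \text{vertices} & \text{entries} & \text{anchor}\\ \hline
Q_i\text{ and }Q_i'\quad(1\le i\le n) & k-i & 2h & x_i\\
Q_{n+1} & k-n & 5h & s\\
B & 3h & 3h & r_n
\end{array}
\]
This is the graph $G$, and it has polynomial size. The cliques other than $B$ will be called \emph{$Q$-cliques}.

The sizes of the $Q$-cliques will force the colors missing from $Q_{n+1}$ to be exactly the colors of the marked vertices. Only these colors can help on a path from $Q_{n+1}$ to $B$. The coloring of the tail then amounts to a choice of $Y$. Repeating colors in order to force a path through given vertices is an idea from the coNP-hardness proof in \cite{CT}. Cliques of prescribed sizes are a familiar tool in hardness proofs for treedepth; see, for example, \cite{BNS}.

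\begin{lemma}\label{lem:yes}
If some $Y\subseteq X$ is not the trace of an $s$--$t$ path in $J$, then $\chicf(G)\le k$.
\end{lemma}

\begin{proof}
Split the colors $n+1,\dots,k$ into sets $F,Z,W$ of sizes $h,2h,3h$. Give $x_i$ the color $i$, and give $r_i$ the color $i$ if $x_i\in Y$. The remaining core vertices receive distinct colors from $F$. Each clique is colored injectively, as follows.
\begin{itemize}
\item $Q_i$ and $Q_i'$, for $i\le n$, use all colors except $1,\dots,i$. Their entries use $Z$.
\item $Q_{n+1}$ uses all colors except $1,\dots,n$. Its entries use $Z\cup W$.
\item $B$ uses $W$.
\end{itemize}

Let $P$ be a path of $G$. We may assume that it is not contained in one of the added cliques. Then it meets the core in a subpath $P_0$. Each of the at most two remaining pieces of $P$ lies in a clique anchored at the corresponding end of $P_0$, and contains an entry of that clique.

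\smallskip\noindent\textbf{Case 1:} \emph{$P$ meets no $Q$-clique.}
If $P$ contains $t$, then the color of $t$ is unique on $P$. Otherwise $P$ lies in $J$, or in the union of the tail and $B$, and both are colored injectively.

\smallskip\noindent\textbf{Case 2:} \emph{$P$ meets two $Q$-cliques.}
Let $i\le n$ be the smaller of their indices. The path $P_0$ lies in $J$ and contains $x_i$. The color $i$ occurs once in $J$ and in neither clique, so it is unique on $P$.

\smallskip\noindent\textbf{Case 3:} \emph{$P$ meets $Q_{n+1}$ and $B$.}
Then $P_0$ is an $s$--$t$ path of $J$, with some trace $Y'\ne Y$, followed by the whole tail. Choose $x_i$ in exactly one of $Y$ and $Y'$. The color $i$ occurs once on $P_0$ and in neither clique.

\smallskip\noindent\textbf{Case 4:} \emph{$P$ meets exactly one $Q$-clique, and case 3 does not apply.}
Take an entry of this clique that lies on $P$. Its color does not occur in the core. If $P$ meets $B$, then this color is in $Z$, so it does not occur in $B$ either. Hence it is unique on $P$.
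\end{proof}

For the converse, let $c$ be a parity coloring of $G$ with colors $1,\dots,k$. For a $Q$-clique $Q$, let $M(Q)$ be the set of colors missing from $Q$. Then $|M(Q_i)|=|M(Q_i')|=i$ for $i\le n$, and $|M(Q_{n+1})|=n$.

\begin{lemma}\label{lem:two}
Let $Q,Q'$ be distinct $Q$-cliques, and let $P_0$ be a path in the core between their anchors, possibly a single vertex. Then some color of $M(Q)\cap M(Q')$ occurs an odd number of times on $P_0$.
\end{lemma}

\begin{proof}
Let $O$ be the set of colors that occur an odd number of times on $P_0$, and suppose that $O\subseteq c(Q)\cup c(Q')$. The entries of $Q$ have at least $2h>h+n$ colors. So one of these colors, say $z$, occurs in $Q'$ and does not occur on $P_0$. Similarly, some entry of $Q'$ has a color $z'$ that occurs in $Q$ and does not occur on $P_0$. We allow $z=z'$.

Traverse the vertices of $Q$ with colors in $(O\cap c(Q))\cup\{z,z'\}$, finishing at the entry of color $z$. Follow $P_0$. Then traverse the vertices of $Q'$ with colors in $(O\setminus c(Q))\cup\{z,z'\}$, beginning at the entry of color $z'$. Every color occurs an even number of times on this path, a contradiction.
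\end{proof}

\begin{lemma}\label{lem:force}
For each $i\le n$, the vertex $x_i$ is the only vertex of $J$ with color $c(x_i)$, and $c(x_i)\in M(Q_j)$ for all $j$ with $i\le j\le n+1$. In particular, $M(Q_{n+1})=c(X)$.
\end{lemma}

\begin{proof}
We use induction on $i$. Lemma~\ref{lem:two}, applied to $Q_i$, $Q_i'$, and the one-vertex path $x_i$, gives $c(x_i)\in M(Q_i)$. By the inductive hypothesis and since $|M(Q_i)|=i$,
\[
M(Q_i)=\{c(x_1),\dots,c(x_i)\}.
\]
The graph $J_i=J-\{x_1,\dots,x_{i-1}\}$ contains none of the first $i-1$ of these colors. Lemma~\ref{lem:two} therefore implies the following.
\begin{quote}
$(*)$ If $j>i$ and $P_0$ is a path in $J_i$ from $x_i$ to the anchor of $Q_j$, then $c(x_i)\in M(Q_j)$, and $c(x_i)$ occurs an odd number of times on $P_0$.
\end{quote}
Since $J_i$ contains $x_n$, it is connected. So $c(x_i)\in M(Q_j)$ for every $j>i$.

It remains to show that no other vertex of $J$ has color $c(x_i)$. For $i=n$ this follows from (a). Let $i<n$, and suppose that there is such a vertex. It is not one of $x_1,\dots,x_{i-1}$, by induction, and it is not $x_n$, by (a). The graph $J_i-x_n$ is connected, by (b). Take a shortest path in it from $x_i$ to another vertex of color $c(x_i)$, and append $x_n$. This path contains $c(x_i)$ exactly twice, contrary to $(*)$ with $j=n$.

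Finally, $M(Q_{n+1})$ has size $n$ and contains the $n$ distinct colors of $X$.
\end{proof}

\begin{lemma}\label{lem:no}
If every $Y\subseteq X$ is the trace of an $s$--$t$ path in $J$, then $\chipar(G)>k$.
\end{lemma}

\begin{proof}
Suppose that $c$ is a parity coloring with $k$ colors. The entries of $Q_{n+1}$ have $5h$ colors and $B$ has $3h$ colors. These two sets share at least $8h-k=2h-n>h$ colors. Choose a shared color $z$ that does not occur in the core, and let $w\in B$ have color $z$.

Let $Y$ be the set of those $x_i$ whose color occurs an odd number of times in the tail. Take an $s$--$t$ path of $J$ with trace $Y$, and continue it along the tail to $w$. Let $O$ be the set of colors that occur an odd number of times on the resulting path. We have $z\in O$. By lemma~\ref{lem:force} and the choice of $Y$, no color of $c(X)=M(Q_{n+1})$ is in $O$.

Thus every color of $O$ occurs in $Q_{n+1}$. Prepend a path through the vertices of $Q_{n+1}$ with colors in $O$ that finishes at the entry of color $z$. Now every color occurs an even number of times, a contradiction.
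\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sigma}]
By lemmas~\ref{lem:trace}, \ref{lem:yes}, and~\ref{lem:no}, we have $\chicf(G)\le k$ if $\Phi$ is true, and $\chipar(G)>k$ if $\Phi$ is false. Since $\chipar\le\chicf$, all the hardness statements follow.
\end{proof}

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{coNP}$, no class of conflict-free colorings that is recognizable in polynomial time contains an optimal coloring of every graph. Unless the polynomial hierarchy collapses, $\chicf$ cannot be computed in polynomial time even with an oracle for NP.
\end{corollary}

\begin{proof}
The first possibility would put a $\Sigma_2^p$-complete problem in NP, and the second would put it in $\mathrm{P}^{\mathrm{NP}}$.
\end{proof}

\section{Unique-maximum colorings and boundaries}\label{sec:boundaries}

In the connected component game of \cite{CT}, one player deletes a vertex and the other chooses a remaining component. We let the second player choose the heaviest component with respect to a fixed measure. This strategy is classical (compare \cite{LTT}). What matters here is the accounting. We do not estimate the successive separators one at a time, but add up the boundaries of all the components that were \emph{not} chosen.

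\begin{lemma}\label{lem:branch}
Let $G$ be connected, and let $\mu$ be a probability measure on its vertices. There is a set $S$ with $|S|\le\chium(G)$ such that, for every $j$, any $j$ components of $G-S$ have total measure at most $1-2^{-j}$.
\end{lemma}

\begin{proof}
Fix an optimal unique-maximum coloring, and start with $V(G)$ as the current set. Move the vertex of largest color from the current set to $S$. If anything remains, keep a component of largest measure as the new current set, discard the other components, and repeat. The colors moved to $S$ strictly decrease, so $|S|\le\chium(G)$. The components of $G-S$ are exactly the discarded sets.

List any $j$ of them as $A_1,\dots,A_j$, in the order in which they were discarded, breaking ties arbitrarily. Put $\rho=1-\sum_i\mu(A_i)$. When $A_i$ was discarded, the component that was kept was at least as heavy and was disjoint from $A_1,\dots,A_i$. Hence
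\[
\mu(A_i)\le\rho+\mu(A_{i+1})+\dots+\mu(A_j).
\]
Backward induction gives $\mu(A_i)\le 2^{j-i}\rho$. Summing, we get $1\le 2^j\rho$.
\end{proof}

On a surface of small genus, a typical deleted vertex borders at most two components.

\begin{lemma}\label{lem:euler}
If $G$ embeds in the plane or the torus, and $A_1,\dots,A_r$ are distinct components of $G-S$, then
\[
\sum_{i=1}^r|N(A_i)|\le 2|S|+2r .
\]
\end{lemma}

\begin{proof}
Contract each $A_i$ to a vertex, and keep only these vertices, the set $S$, and the adjacencies between the two. We obtain a simple bipartite toroidal graph with $|S|+r$ vertices and $\sum_i|N(A_i)|$ edges. Apply Euler's formula.
\end{proof}

In the rest of this section, $\Gamma_m$ is $G_m$ or $T_m$, and $\mu$ is the uniform probability measure on a set of at least $2m^2/5$ of its vertices. In particular, $\mu(A)\le1/2$ implies $|A|\le4m^2/5$. We call a set \emph{large} if it has at least $m^{3/2}$ vertices. All asymptotic notation refers to $m\to\infty$, and is uniform in the sets involved.

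\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item[(i)] If $|A|\le 4m^2/5$, then $|N(A)|\ge\sqrt{|A|}/5$.
\item[(ii)] If $|S|=O(m)$, then $\Gamma_m-S$ has at most $\sqrt m$ large components, and their total measure is $1-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row or column that meets both $A$ and its complement meets $N(A)$. If $A$ contains no whole row or column, then (i) follows, because $A$ meets at least $\sqrt{|A|}$ rows or at least $\sqrt{|A|}$ columns. If $A$ contains a whole row, then it meets every column, and at least $m/5$ columns are not contained in $A$. The case of a whole column is symmetric.

In (ii), the bound on the number of components is immediate. A component $C$ that is not large has $|C|\le 5m^{3/4}|N(C)|$, by (i). Each vertex of $S$ is adjacent to at most four components. So these components and $S$ together have $O(m^{7/4})$ vertices.
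\end{proof}

\begin{theorem}\label{thm:method}
Let $f\colon[0,1/2]\to[0,\infty)$ be concave and nondecreasing, with $f(0)=0$ and $\sum_{j\ge1}f(2^{-j})<\infty$. Suppose that every large connected set $A$ in $\Gamma_m$ with $\mu(A)\le1/2$ satisfies
\[
|N(A)|\ge(1-o(1))\,f(\mu(A))\,m .
\]
Then
\[
\chium(\Gamma_m)\ge\Bigl(\frac12\sum_{j\ge1}f(2^{-j})-o(1)\Bigr)m .
\]
\end{theorem}

\begin{proof}
Take $S$ from lemma~\ref{lem:branch}. We may assume that $|S|=O(m)$, since otherwise there is nothing to prove. Let $a_1\ge\dots\ge a_r>0$ be the nonzero measures of the large components of $\Gamma_m-S$. We have $a_1\le1/2$ and $r\le\sqrt m$. By lemma~\ref{lem:euler} and the hypothesis,
\begin{equation}\label{eq:sum}
2|S|+2\sqrt m\ge(1-o(1))\,m\sum_{i=1}^r f(a_i).
\end{equation}

Fix an integer $\ell$. For sufficiently large $m$, lemma~\ref{lem:small} gives $\sum_i a_i\ge1-2^{-\ell}$, and so $r\ge\ell$ by lemma~\ref{lem:branch}. Put $b_i=2^{-i}$ for $i\le\ell$, and $b_i=0$ for $\ell<i\le r$. For $j\le\ell$, lemma~\ref{lem:branch} gives
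\[
\sum_{i\ge j}a_i\ge 2^{-(j-1)}-2^{-\ell}=\sum_{i\ge j}b_i .
\]
The inequality $\sum_{i\ge j}a_i\ge\sum_{i\ge j}b_i$ is trivial for $j>\ell$.

We finish as in the proof of Karamata's inequality. Let $d_i$ be the left derivative of $f$ at $a_i$, and let $d_0=0$. Then $d_0\le d_1\le\dots\le d_r$, and concavity gives
\[
\sum_i\bigl(f(a_i)-f(b_i)\bigr)\ge\sum_i d_i(a_i-b_i)
=\sum_j(d_j-d_{j-1})\sum_{i\ge j}(a_i-b_i)\ge0 .
\]
So the sum in \eqref{eq:sum} is at least $\sum_{j\le\ell}f(2^{-j})$. Since $\ell$ was arbitrary, the theorem follows.
\end{proof}

\section{Lower bounds for the square grid and the torus}\label{sec:grid}

\begin{theorem}\label{thm:grid}
We have $\chium(G_m)\ge\Bigl(\dfrac{27+4\sqrt2}{16}-o(1)\Bigr)m$. In particular, $\chium(G_m)>2.04m$ for all sufficiently large $m$.
\end{theorem}

The uniform measure on all vertices is a poor choice here, because the corners of the grid are cheap to cut off. We use the diamond whose corners are the midpoints of the sides.

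Draw $G_m$ in the usual way, with vertices $(x,y)\in\{0,\dots,m-1\}^2$, and introduce the coordinates
\[
u=\frac{x+y}{m-1}-1,\qquad v=\frac{x-y}{m-1}.
\]
The grid fills the region $D=\{|u|+|v|\le1\}$. Let $K=\{|u|,|v|\le1/2\}$, and let $\mu$ be uniform on the $m^2/2+O(m)$ vertices in $K$. Counting lattice points shows that every rectangle $R$ with sides parallel to the $u$- and $v$-axes satisfies
\begin{equation}\label{eq:area}
\mu(R)\le\operatorname{area}(R\cap K)+O(1/m),
\end{equation}
where area is measured in the coordinates $u,v$. For $\tau\ge0$, define
\[
f(\tau)=\min\bigl\{2\sqrt\tau,\ \tfrac12+\tau\bigr\}.
\]
This function is concave and increasing, with $f(0)=0$ and $f(1/2)=1$.

\begin{lemma}\label{lem:curve}
Let $A,C,S$ be disjoint vertex sets in $G_m$, with $A$ and $C$ nonempty and connected. If every $A$--$C$ path meets $S$, then
\[
|S|\ge m\,f\bigl(\min\{\mu(A),\mu(C)\}\bigr)-O(\sqrt m).
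\]
\end{lemma}

\begin{proof}
We turn $S$ into a curve, much as in the classification of separators in \cite{CT}. Add a vertex at the center of each bounded face and a vertex $o$ in the outer face, and join each new vertex to all vertices of its face. This gives a plane triangulation, in which $S$ and the new vertices together separate $A$ from $C$.

In a plane triangulation, a minimal set separating two given vertices induces a cycle that has these vertices on different sides. Hence there is an induced cycle, with $A$ and $C$ on different sides, all of whose grid vertices belong to $S$. If it avoids $o$, it is a closed curve $\gamma$ in $D$. Otherwise, deleting $o$ leaves an arc $\gamma$ that meets the boundary of $D$ only at its ends, and splits $D$ into two parts, one containing $A$ and the other $C$.

Let $L$ be the total variation of $u$ along $\gamma$ plus that of $v$. Going from one grid vertex of $\gamma$ to the next, directly or through the center of a face, contributes $2/(m-1)$ to $L$. Thus
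\[
|S|\ge(m-1)L/2 .
\]
We claim that there is $\tau\ge0$ with
\begin{equation}\label{eq:tau}
L/2\ge f(\tau)\qquad\text{and}\qquad\min\{\mu(A),\mu(C)\}\le\tau+O(1/m).
\end{equation}
This suffices, since $f(\tau+O(1/m))\le f(\tau)+O(m^{-1/2})$ by concavity.

Let $u_0$ and $v_0$ be the minima of $u$ and $v$ on $\gamma$. When $\gamma$ is an arc, let its ends be $(u_1,v_1)$ and $(u_2,v_2)$. Up to symmetry, there are four cases.

\smallskip\noindent\textbf{Case 1:} \emph{$\gamma$ is closed.}
Let its bounding rectangle have sides $\alpha$ and $\beta$. This rectangle contains $A$ or $C$, and $L\ge2\alpha+2\beta\ge4\sqrt{\alpha\beta}$. By \eqref{eq:area}, we can take $\tau=\alpha\beta$.

\smallskip\noindent\textbf{Case 2:} \emph{Both ends lie on the side $u+v=1$.}
The region between $\gamma$ and this side contains $A$ or $C$, and lies in the quadrant $u\ge u_0$, $v\ge v_0$. Put $\alpha=1/2-u_0$ and $\beta=1/2-v_0$. Then
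\[
L\ge(u_1-u_0)+(u_2-u_0)+(v_1-v_0)+(v_2-v_0)=2\alpha+2\beta .
\]
Take $\tau=\alpha\beta$ if $\alpha,\beta>0$, and $\tau=0$ otherwise.

\smallskip\noindent\textbf{Case 3:} \emph{The ends lie on adjacent sides, with $u_1+v_1=1$ and $u_2-v_2=1$.}
The part of $D$ cut off at the corner $(1,0)$ contains $A$ or $C$, and lies in the half-plane $u\ge u_0$. We have
\[
L\ge(u_1-u_0)+(u_2-u_0)+(v_1-v_2)=2-2u_0 .
\]
If $u_0\le1/2$, take $\tau=1/2-u_0$, so that $L/2\ge1/2+\tau$. Otherwise take $\tau=0$.

\smallskip\noindent\textbf{Case 4:} \emph{The ends lie on opposite sides.}
Then $L\ge2$, and we take $\tau=1/2$.

\smallskip
In each case \eqref{eq:tau} holds.
\end{proof}

\begin{lemma}\label{lem:iso}
Every large connected set $A$ in $G_m$ with $\mu(A)\le1/2$ satisfies $|N(A)|\ge(1-o(1))f(\mu(A))m$.
\end{lemma}

\begin{proof}
We may assume that $|N(A)|\le m$, as $f(\mu(A))\le1$. The set $A$ is a component of $G_m-N(A)$. Let $C_1,\dots,C_r$ be the other large components.

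By lemma~\ref{lem:small}(i), a large set of measure at most $1/2$ has at least $m^{3/4}/5$ neighbors. For such a set, the error $O(\sqrt m)$ of lemma~\ref{lem:curve} can be absorbed into a factor $1-o(1)$. So if $\mu(C_i)\ge\mu(A)$ for some $i$, then lemma~\ref{lem:curve} with $S=N(A)$ finishes the proof.

Otherwise $\mu(C_i)<\mu(A)\le1/2$ for all $i$. Apply lemma~\ref{lem:curve} to $A$, $C_i$, and $N(C_i)$. Since $f(\tau)\ge2\tau$ on $[0,1/2]$, we obtain
\[
|N(C_i)|\ge(1-o(1))\,2\mu(C_i)\,m .
\]
By lemma~\ref{lem:small}(ii), $\sum_i\mu(C_i)\ge1/2-o(1)$ and $r+1\le\sqrt m$. Lemma~\ref{lem:euler}, applied to $S=N(A)$ and the components $A,C_1,\dots,C_r$, now gives
\[
|N(A)|\ge\sum_{i=1}^r|N(C_i)|-2(r+1)\ge(1-o(1))m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:grid}]
We have $f(1/2)=1$, $f(1/4)=3/4$, $f(1/8)=5/8$, and $f(2^{-j})=2^{1-j/2}$ for $j\ge4$. Therefore
\[
\frac12\sum_{j\ge1}f(2^{-j})
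=\frac12\Bigl(\frac{19}{8}+1+\frac{1}{\sqrt2}\Bigr)
=\frac{27+4\sqrt2}{16}.
\]
Apply theorem~\ref{thm:method} and lemma~\ref{lem:iso}.
\end{proof}

Together with \eqref{eq:half}, this improves the bound $\chicf(G_m)\ge(5/6-o(1))m$ of \cite{CT}.

\begin{corollary}
For all sufficiently large $m$, we have $\chicf(G_m)>1.02m$.
\end{corollary}

For the torus, the isoperimetric inequality that we need is known. By a theorem of Karakhanyan and Riordan (see \cite{Riordan}), for even $m$ the vertices of $T_m$ have an ordering, by nondecreasing distance from the origin, whose initial segments minimize $|N(A)|$ among all sets $A$ of the same size.

\begin{theorem}\label{thm:torus}
We have $(2+\sqrt2-o(1))m\le\chium(T_m)\le(7/2+o(1))m$.
\end{theorem}

\begin{proof}
The upper bound is from \cite{BCLMZ}. To obtain it, delete the two closed diagonals $x\equiv\pm y \pmod m$, and then repeatedly halve the remaining diamonds parallel to their sides. This costs $2m+m/2+m/4+m/4+m/8+\cdots$, up to lower order terms.

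For the lower bound we may assume that $m$ is even, since $T_{m-1}$ is a minor of $T_m$. Let $I$ be a nonempty initial segment of the ordering, with $|I|\le m^2/2$. Let $r$ be the largest radius of a ball about the origin that is contained in $I$. Then $r<m/2$ and $|I|\le2(r+2)^2$.

The sphere of radius $r+1$ has at least $4r$ vertices. Each of them that is outside $I$ belongs to $N(I)$. From each of them that is inside $I$, move one step horizontally away from the origin, moving right if its first coordinate is zero. Apart from $O(1)$ exceptions, this gives distinct vertices of $N(I)$ at distance $r+2$. Hence
\[
|N(I)|\ge4r-O(1)\ge\sqrt{8|I|}-O(1).
\]
The same bound holds for every set of size $|I|$. So theorem~\ref{thm:method} applies with $\mu$ uniform on all vertices and $f(\tau)=\sqrt{8\tau}$. It gives the coefficient $\sqrt2\sum_{j\ge1}2^{-j/2}=2+\sqrt2$.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

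Theorem~\ref{thm:sigma} settles the complexity of $\chicf$ and $\chipar$ on general graphs. Its proof uses large cliques, and the two outcomes are only shown to differ by one color. We do not know whether the problem remains $\Sigma_2^p$-hard on planar graphs, or whether it is $\Sigma_2^p$-hard to approximate $\chicf$ within some constant factor.

The exact asymptotic value of $\chium(G_m)$ remains open. For large $m$, the ratio $\chium(G_m)/m$ now lies between $2.04$ and $2.52$. The much smaller gap for the torus suggests that most of our loss comes from the boundary. We did not optimize the measure, and the proof ignores the fact that the discarded components must fit together. For the torus, it is natural to ask whether $7/2$ is the true coefficient.

Finally, our bound for $\chicf(G_m)$ still loses the factor $2$ in \eqref{eq:half}. Is $\chicf(G_m)=(1-o(1))\chium(G_m)$?

\end{document}
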